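\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,booktabs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NN}{\mathbb{Z}_{\geq 0}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\skc}{SKC}
\DeclareMathOperator{\skf}{SKF}
\DeclareMathOperator{\skp}{SKP}
\DeclareMathOperator{\sst}{SS}

\begin{document}

\title[Skeletal paths for arbitrary boundaries]{Skeletal paths, parking
functions, and chip configurations for arbitrary boundaries and thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

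\begin{abstract}
For every lattice-path boundary $u$ of height $n$ and every $0\leq k<n$, we
define $k$-skeletal paths and functions and give explicit bijections with the
$u$-Dyck paths and $u$-parking functions. Such families were known for
integral trapezoids and coprime triangles. The bijections come from one
theorem, valid for every monotone system of integer firing thresholds and
every simplicial complex. When the thresholds are submodular, the skeletal
objects are described by inequalities. We also show that the number of
$k$-skeletal configurations in the quantized model of Backman, Loehr, and
Warrington is independent of $k$ without their assumptions of coprimality and
unit sink capacity. Finally, we answer a question of Backman et al.\ on
real-valued chip firing for arbitrary weighted graphs and complexes.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Backman, Charbonneau, Loehr, Mullins, O'Connor, and Warrington~\cite{BCL}
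placed the Dyck paths in a trapezoid of height $n$ in a sequence of $n$
families, the \emph{$k$-skeletal paths} for $0\leq k<n$. Their main theorem
gives canonical bijections among these families. For lattice paths, it
requires a boundary $x=my+c$ with $m$ and $c$ integers. Backman, Loehr, and
Warrington~\cite{BLW} later treated triangles with coprime side lengths. In
this paper we remove every restriction on the boundary.

We begin with the case of paths. A \emph{boundary} is any sequence of integers
$1\leq u_0\leq\cdots\leq u_{n-1}$. A \emph{path} is a sequence of integers
$0\leq x_0\leq\cdots\leq x_{n-1}$, where $x_i$ is the $x$-coordinate of the
north step in row $i$. It is a \emph{$u$-Dyck path} if $x_i<u_i$ for all $i$.
A \emph{run} is a maximal group of north steps with the same $x$-coordinate.
Call a path of height at most $n$ \emph{$k$-stable} if, for $1\leq s\leq k+1$,
its $s$th north step from the top (when there is one) lies strictly left of
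$x=u_{n-s}$.

In one \emph{round}, we list the runs of a $k$-stable path from west to east
and try to move each in turn one unit east. If a move would destroy
$k$-stability, we erase that run instead and end the round. A path of height
$n$ is \emph{$k$-skeletal} if these conditions hold:
\begin{enumerate}
\item[(K1)] It is $k$-stable.
\item[(K2)] For $0\leq j<n$, the first $u_j$ rounds erase more than $j$ north
steps.
\end{enumerate}
For $k=n-1$ these are the $u$-Dyck paths, and for $k=0$ they are the rotated
$u$-Dyck paths. For $u_i=mi+c$ they are exactly the $k$-skeletal paths
of~\cite{BCL}, for every $k$. Corollary~\ref{cor:paths} gives, for every $u$
and $k$, a bijection with the $u$-Dyck paths that preserves run lengths and
extends to labeled paths.

Section~\ref{sec:burn} proves this in a larger setting. Our main result,
Theorem~\ref{thm:main}, allows any monotone system of firing thresholds and
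any simplicial complex of sets that may fire. Section~\ref{sec:ineq} replaces
the algorithmic condition by inequalities when the thresholds are submodular,
which covers all concave sequences $u$. Section~\ref{sec:scan} gives a second
construction, for paths bounded by a line or concave curve with arbitrary real
coefficients. From it we deduce that, in the quantized model of~\cite{BLW} on
$K_{n+1}$ with edge capacity $a/n$ and sink capacity $c$, the number of
$k$-skeletal configurations is independent of $k$ for all positive integers
$a,n,c$. The theorem in~\cite{BLW} assumes $\gcd(a,n)=1$ and $c=1$.
Section~\ref{sec:real} treats chips valued in a subgroup of $\R$ and answers
the question in~\cite[\S4.4]{BCL} affirmatively.

\subsection{Background from Chip Firing}

Dhar~\cite{Dhar} characterized the recurrent configurations of a sandpile by a
burning test and by the absence of forbidden subconfigurations.
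Backman~\cite{Bac} and Caracciolo, Paoletti, and Sportiello~\cite{CPS} allowed
the faces of a simplicial complex to fire. For integer chips on a graph, they
found one recurrent configuration in each chip-firing class. Backman also gave
a burning bijection with spanning trees, and our test is modeled on his and
Dhar's. Our threshold systems come from the monotone monomial families of
Postnikov and Shapiro~\cite{PS}. Real-valued models go back to
Gabrielov~\cite{Gab}; see~\cite{GK} for critical and superstable
configurations of M-matrices.

The bijections in~\cite{BCL,BLW} choose representatives of equivalence classes
by cyclic shifting. A general boundary comes with no such classes, and its
parking functions~\cite{PiS} are rarely those of a graph~\cite{GH}. Our
substitute is Lemma~\ref{lem:round}, which says that a round can be undone
once we know which vertices it erased. For straight boundaries this operation
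is reminiscent of Tanaka's construction of conditioned random
walks~\cite{Tan}.

\subsection{Scope of the Results}

Theorem~\ref{thm:main} concerns integer thresholds, and we handle real weights
only for graphs. For a straight boundary it produces the same sets
as~\cite{BCL} but a different bijection. The bijection of~\cite{BCL} is the one
generalized in Section~\ref{sec:real}. The constructions of
Sections~\ref{sec:burn} and~\ref{sec:scan} agree when the sequence $u$ is
concave, but they can differ otherwise (Example~\ref{ex:differ}). In
particular, it is Section~\ref{sec:scan} that contains the families
of~\cite{BLW}. We do not extend the group structure found there.

\section{Skeletal Chip Configurations}
\label{sec:burn}

\subsection{Definitions and Main Result}

Let $V$ be a finite nonempty set. A \emph{threshold system} $\theta$ consists
of integers $\theta_v(S)\geq0$, for $v\in S\subseteq V$, such that
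\[ \theta_v(S)\geq\theta_v(T)\quad\text{whenever }v\in S\subseteq T. \]
We write $\theta(S)$ for the function $v\mapsto\theta_v(S)$ on $S$, and
$\one_S$ for the indicator function of $S$. A \emph{configuration} on
$U\subseteq V$ is a function $C:U\to\Z$. A nonempty set $S\subseteq U$ is
\emph{ready} in $C$ if $C\geq\theta(S)$ on $S$. A configuration $V\to\NN$ with
no ready set is \emph{superstable}. These form a finite set $\sst$.

\begin{example}\label{ex:systems}
(a) For a boundary $u$, let $V=\{1,\ldots,n\}$ and $\theta_v(S)=u_{n-|S|}$.
The \emph{path of} a nonnegative configuration is the sorted list of its
values. The superstable configurations are those whose path is $u$-Dyck, that
is, the \emph{$u$-parking functions}.

(b) For a loopless multigraph or a hypergraph on $V\cup\{0\}$, let
$\theta_v(S)$ count the edges that contain $v$ and are not contained in $S$
(compare~\cite{PS,BDHOZ}).

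(c) The quantized model of~\cite{BLW} on any graph has
$\theta_v(S)=c+\lfloor\alpha d\rfloor$, where $\alpha$ is the edge capacity
and $d$ counts the neighbors of $v$ in $V\setminus S$.
\end{example}

A \emph{complex} $\Delta$ is a family of nonempty subsets of $V$, called
\emph{faces}, that contains all singletons and is closed under taking nonempty
subsets. A configuration on $U$ is \emph{stable} if no face contained in $U$
is ready. Stability is preserved by lowering values and by deleting vertices.

Fix an ordered partition $\mcB=(B_1,\ldots,B_r)$ of $V$ into \emph{blocks}
such that the group $W=\Sym_{B_1}\times\cdots\times\Sym_{B_r}$ preserves
$\Delta$ and satisfies $\theta_{\sigma v}(\sigma S)=\theta_v(S)$ for
$\sigma\in W$. Any partition into singletons qualifies, so this places no
restriction on $\theta$ or $\Delta$.

The \emph{burning test} starts from a stable configuration $D:V\to\NN$. It
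keeps track of a set $U$ of unburnt vertices, a function $E:U\to\NN$ counting
their own chips, and a function $h:V\to\NN$, constant on blocks, counting
lent chips. Initially $U=V$, $E=D$, and $h=0$. The configuration $E+h$ on $U$
will remain stable.

A block $B$ is \emph{open} if it meets $U$ and $h(v)<\theta_v(U)$ for
$v\in B\cap U$. By symmetry, this inequality holds for all such $v$ or for
none. If no block is open, the test halts. Otherwise let $B$ be the first open
block, put $A=B\cap U$, and define configurations on $U$ by
\[ C_z=E+h+\one_{\{v\in A\,:\,E(v)\leq z\}}\qquad(z\geq-1). \]
Thus $C_{-1}=E+h$. A \emph{round} consists of the following steps.
\begin{enumerate}
\item[(B1)] If every $C_z$ is stable, let $X=\emptyset$. Otherwise take the
least $z$ for which $C_z$ is unstable, let $X=\{v\in A:E(v)=z\}$, and decrease
$E(v)$ by $1$ for each $v\in A$ with $E(v)>z$.
\item[(B2)] The vertices of $X$ \emph{burn}. Record $\tau_D(v)=h(v)$ for
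$v\in X$, and delete $X$ from $U$.
\item[(B3)] Replace $h$ by $h+\one_B$.
\end{enumerate}
In the second case of (B1), $X$ is nonempty because $C_z\neq C_{z-1}$, and the
new $E+h$ is the restriction of $C_{z-1}$ to $U\setminus X$. So in both cases
$E$ stays nonnegative and $E+h$ stays stable. The test halts, since a round
increases $h$ on a block where $h(v)<\theta_v(\{v\})$.

We call $D$ \emph{$\Delta$-skeletal} if it is nonnegative and stable and the
test burns every vertex. Let $\skc_\Delta$ be the set of such $D$. In general
this set also depends on $\mcB$. Put $D_{\max}(v)=\theta_v(\{v\})-1$.

\begin{theorem}\label{thm:main}
For every threshold system and every complex $\Delta$, the map
$D\mapsto\tau_D$ is a $W$-equivariant bijection from $\skc_\Delta$ to $\sst$.
If every nonempty set is a face, then $\skc_\Delta=\sst$. If only singletons
are faces, then $\tau_D=D_{\max}-D$.
\end{theorem}

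The proof occupies Sections~\ref{subsec:round} and~\ref{subsec:proof}. We
first record what the theorem says about paths. In
Example~\ref{ex:systems}(a), take a single block and let the faces be the
nonempty sets of size at most $k+1$. Write $\skf_k(u)$ for $\skc_\Delta$, and
$\skp_k(u)$ for the set of paths of its elements. A round then acts on the
path of $E+h$ as described in Section~\ref{sec:intro}, and $h$ counts the
rounds played. With $j<n$ vertices burnt, the test continues exactly when
$h<u_j$. Hence $\skp_k(u)$ is the set defined by (K1) and (K2).

\begin{corollary}\label{cor:paths}
For every boundary $u$ and all $k,k'\in\{0,\ldots,n-1\}$, there is a canonical
$\Sym_n$-equivariant bijection $\skf_k(u)\to\skf_{k'}(u)$. It induces a
bijection $\skp_k(u)\to\skp_{k'}(u)$ that preserves the multiset of run
lengths. For every $k$,
\[ |\skp_k(u)|=\det\left[\binom{u_i}{j-i+1}\right],\qquad
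   |\skf_k(u)|=n!\,\det\left[\frac{u_i^{\,j-i+1}}{(j-i+1)!}\right], \]
where $0\leq i,j<n$ and entries with $j-i+1<0$ are zero.
\end{corollary}

\begin{proof}
Compose the bijection of Theorem~\ref{thm:main} for $k$ with the inverse of
the one for $k'$. Paths correspond to $\Sym_n$-orbits. An equivariant
bijection preserves stabilizers, and the stabilizer of a configuration
determines its run lengths. The determinants are the known counts of $u$-Dyck
paths~\cite{Kre} and $u$-parking functions~\cite{KY}.
\end{proof}

\begin{example}\label{ex:1123}
Let $u=(1,1,2,3)$ and $k=1$. Of the nine $1$-stable paths, the test halts
after one round on $0000$, $0001$, $0002$, and $0012$. The other five are
skeletal:
\begin{center}
\begin{tabular}{cccccc}\toprule
$D$      & $0011$ & $0111$ & $0112$ & $1111$ & $1112$\\\midrule
$\tau_D$ & $1100$ & $2000$ & $1002$ & $0000$ & $0001$\\\bottomrule
\end{tabular}
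\end{center}
For $D=0112$, the first round burns the two middle vertices and leaves
$E+h=(1,2)$. The second round burns the poorer of the remaining vertices, and
the third burns the richer.
\end{example}

\subsection{Analysis of One Round}
\label{subsec:round}

Let $\mcE(U,h)$ be the set of functions $E:U\to\NN$ for which $E+h$ is stable.

\begin{lemma}\label{lem:round}
Suppose $B$ is the first open block for $(U,h)$. Put $A=B\cap U$ and
$h'=h+\one_B$. For each $X\subseteq A$ and each $E'\in\mcE(U\setminus X,h')$,
there is exactly one $E\in\mcE(U,h)$ for which the round burns $X$ and
produces $E'$.
\end{lemma}

\begin{proof}
If $X=\emptyset$, we must take $E=E'$. This works, since every $C_z$ is at
most the stable configuration $E'+h'$.

Let $X\neq\emptyset$. For $z\geq0$, let $F_z$ be the configuration on $U$ that
equals $z+h$ on $X$ and $E'+h'$ on $U\setminus X$. We claim that $F_0$ is
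stable. A face disjoint from $X$ is not ready, by the assumption on $E'$. A
face $S\subseteq U$ containing some $v\in X$ is not ready, since
\[ F_0(v)=h(v)<\theta_v(U)\leq\theta_v(S). \]
On the other hand, $F_z$ is unstable for large $z$ because singletons are
faces. As $F_z$ increases with $z$, there is a unique $z\geq0$ with $F_z$
stable and $F_{z+1}$ unstable.

Suppose a round takes $E$ to $E'$ and burns $X$ at level $z'$. Then
$C_{z'-1}=F_{z'}$ and $C_{z'}=F_{z'+1}$, so $z'=z$. Undoing (B1) gives
\[ E(v)=\begin{cases}
 z, & v\in X;\\
 E'(v)+1, & v\in A\setminus X\text{ and }E'(v)\geq z;\\
 E'(v), & \text{otherwise}.\end{cases} \]
This proves uniqueness. For existence, define $E$ by this formula. Then
$E\geq0$, $X=\{v\in A:E(v)=z\}$, $C_{z-1}=F_z$, and $C_z=F_{z+1}$. So
$C_{-1},\ldots,C_{z-1}$ are stable and $C_z$ is not. Therefore
$E\in\mcE(U,h)$, and the round burns $X$ and produces $E'$.
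\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{subsec:proof}

The data $U$, $h$, and $A$ in a round depend only on the sets burnt in earlier
rounds. Define a \emph{schedule} to be a sequence $X_1,X_2,\ldots,X_\ell$ in
which each $X_t$ is a subset of the set $A_t$ determined by
$X_1,\ldots,X_{t-1}$, and whose union is $V$, with $X_\ell\neq\emptyset$. This
notion does not involve $\Delta$. The set $\mcE(\emptyset,h)$ has one element.
Applying Lemma~\ref{lem:round} from the last round back to the first, we see
that every schedule comes from exactly one $D\in\skc_\Delta$.

Let $U_t$ and $h_t$ be the data at the start of round $t$. A schedule defines
a function $\tau$ by $\tau(v)=h_t(v)$ for $v\in X_t$. We show that this is a
bijection from schedules to $\sst$.

First, $\tau$ is superstable. Given a nonempty set $S$, let $t$ be the first
round that burns some $v\in S$. Then $S\subseteq U_t$, so
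$\tau(v)<\theta_v(U_t)\leq\theta_v(S)$, and $S$ is not ready.

Next, $\tau$ determines the schedule. A vertex $v\in A_t\setminus X_t$ has
$\tau(v)>h_t(v)$, so
\begin{equation}\label{eq:schedule}
 X_t=\{v\in A_t:\tau(v)=h_t(v)\}.
\end{equation}

Finally, given any $\tau\in\sst$, use~\eqref{eq:schedule} to define
$X_1,X_2,\ldots$ until no block is open. By induction, $h_t\leq\tau$ on $U_t$.
If $U_t\neq\emptyset$, then superstability gives $v\in U_t$ with
$h_t(v)\leq\tau(v)<\theta_v(U_t)$, so some block is open. The process
therefore ends with every vertex burnt, and we obtain a schedule whose
function is $\tau$.

Thus $D\mapsto\tau_D$ is a bijection $\skc_\Delta\to\sst$. It is equivariant
because each round commutes with $W$. If every nonempty set is a face, then
$\skc_\Delta\subseteq\sst$, and equality follows by counting. If only
singletons are faces, then a vertex $v$ burns when $E(v)+h(v)=D_{\max}(v)$.
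This is the largest value that a stable configuration can take on the block of
$v$. So (B1) never changes $E$, and $\tau_D=D_{\max}-D$. \qed

\section{Skeletal Inequalities}
\label{sec:ineq}

\subsection{Definitions and Main Result}

A threshold system is \emph{submodular} if
\[ \theta_v(S)+\theta_v(T)\geq\theta_v(S\cup T)+\theta_v(S\cap T)
   \quad\text{whenever }v\in S\cap T. \]
The systems in Example~\ref{ex:systems}(b) are submodular. The system of a
boundary $u$ is submodular exactly when $u$ is \emph{concave}, meaning that
$u_{i+1}-u_i$ is weakly decreasing. Following Dhar, call a nonempty set $T$
\emph{forbidden} for $D$ if the configuration $D+\theta(T)$ on $T$ is stable.

\begin{theorem}\label{thm:ineq}
Suppose $\theta$ is submodular. A configuration $D$ on $V$ is
$\Delta$-skeletal if and only if these conditions hold:
\begin{itemize}
\item[(I0)] $D\geq0$.
\item[(I1)] $D$ is stable.
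\item[(I2)] No set is forbidden. That is, every nonempty $T\subseteq V$
contains a face $S$ with $D(v)\geq\theta_v(S)-\theta_v(T)$ for all $v\in S$.
\end{itemize}
In particular, $\skc_\Delta$ does not depend on $\mcB$.
\end{theorem}

\begin{corollary}\label{cor:concave}
If $u$ is concave, then a path $x$ lies in $\skp_k(u)$ if and only if it is
$k$-stable and, for each $p\in\{1,\ldots,n\}$, some $s$ satisfies
\begin{equation}\label{eq:window}
 1\leq s\leq\min(p,k+1)\quad\text{and}\quad x_{p-s}\geq u_{n-s}-u_{n-p}.
\end{equation}
\end{corollary}

\begin{proof}
If some set of size $p$ is forbidden, then so is a set of $p$ poorest
vertices. That set is forbidden exactly when no $s$
satisfies~\eqref{eq:window}.
\end{proof}

For $p\leq k+1$, the choice $s=p$ always satisfies~\eqref{eq:window}. When
$u_i=mi+c$, the inequality reads $x_{p-s}\geq m(p-s)$. So the condition says
that any $k+1$ consecutive rows include one with $x_i\geq mi$. This is
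Condition~(P2) of~\cite[\S2.1]{BCL}, and our families coincide with theirs.

\begin{remark}
For a general boundary, no system of lower bounds can replace the burning
test. Take $u=(1,1,2,3)$ and $k=1$. Suppose a set of $1$-stable paths has the
same distribution of run lengths as the five $u$-Dyck paths. It must contain
$0011$, the only $1$-stable path with two runs of length two. If it were
defined among the $1$-stable paths by lower bounds, it would also contain
$0012$, $0111$, $0112$, $1111$, and $1112$, making six paths. The
inequalities~\eqref{eq:window} err in the other direction: they admit only the
four paths of Example~\ref{ex:1123} other than $0011$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:ineq}}

Let $I$ be the set defined by (I0)--(I2). We first show that
$\skc_\Delta\subseteq I$ for every choice of $\mcB$. Throughout the test,
$E\leq D$ and $h\leq\theta(U)$ on $U$. The second inequality holds because $h$
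increases only on open blocks and thresholds weakly increase as $U$ shrinks.
During a round we also have $h+1\leq\theta(U)$ on $A$. Hence
$C_z\leq D+\theta(U)$ for all $z$.

Let $D\in\skc_\Delta$ and $\emptyset\neq T\subseteq V$. Consider the first
round that burns some $v\in T$, so that $T\subseteq U$ and $v\in X$. The
unstable configuration $C_z$ has a ready face. That face meets $X$, since
$C_{z-1}$ is stable and agrees with $C_z$ off $X$. Transpositions within $X$
belong to $W$ and fix $C_z$, so there is a ready face $S\subseteq U$
containing $v$. For every $w\in S\cap T$, monotonicity and submodularity give
\[ D(w)\geq\theta_w(S)-\theta_w(U)
   \geq\theta_w(S)-\theta_w(S\cup T)
   \geq\theta_w(S\cap T)-\theta_w(T). \]
Since $S\cap T$ is a face, $T$ is not forbidden. Thus $D\in I$.

Now let $\mcB$ consist of singletons, so that (B1) never changes $E$. If the
test on $D$ halts with $U\neq\emptyset$, then $h\geq\theta(U)$ on $U$ and
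$D+h$ is stable on $U$. So $U$ is forbidden. Hence $I=\skc_\Delta$ for this
partition, and $|I|=|\sst|$ by Theorem~\ref{thm:main}. For any other
partition, $\skc_\Delta$ is a subset of $I$ of size $|\sst|$, so it equals
$I$. \qed

\section{Convex Regions and Quantized Chip Firing}
\label{sec:scan}

\subsection{Definitions and Main Results}

Let $\phi:[0,n-1]\to\R_{\geq0}$ be concave and weakly increasing, and put
$u_i=\lfloor\phi(i)\rfloor+1$. The $u$-Dyck paths are those whose north steps
start weakly left of the curve $x=\phi(y)$. Because of rounding, the sequence
$u$ need not be concave, even when $\phi$ is linear. We compensate by imposing
\eqref{eq:window} only for certain $p$.

To \emph{scan} a path, start at $p=n$. While $p>0$, find the least $s$
satisfying~\eqref{eq:window} and replace $p$ by $p-s$. If there is no such
$s$, the scan is \emph{stuck}. A path is \emph{$k$-scannable} if it is
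$k$-stable and its scan reaches $0$.

\begin{theorem}\label{thm:scan}
Let $u$ be as above and let $0\leq k<n$.
\begin{enumerate}
\item[(a)] The $k$-scannable paths and the $u$-Dyck paths are equinumerous.
\item[(b)] Suppose that $u$ is strictly increasing, or that
$\phi(y)=\alpha y+c-1$ where $n\alpha$ and $c$ are positive integers. Then the
two sets have equally many paths with each given multiset of run lengths.
\end{enumerate}
\end{theorem}

Every concave sequence $u$ arises from some $\phi$. In that case
Corollary~\ref{cor:concave} shows that the paths in $\skp_k(u)$ are
$k$-scannable, so the two families are equal by~(a).

We now recall the quantized model of~\cite{BLW} on the complete graph with $n$
non-sink vertices. Fix a real $\alpha>0$ and an integer $c\geq1$. Put
$f_i=\lfloor i\alpha\rfloor$ and $u_i=c+f_i$. When a set $T$ of size $p\geq1$
\emph{borrows}, each vertex in $T$ gains $u_{n-p}$ chips and each other vertex
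loses $f_p$ chips. The move is \emph{legal} if the result is nonnegative. A
configuration is called $k$-skeletal in~\cite{BLW} if it is nonnegative and
$k$-stable and no legal borrow move gives a $k$-stable configuration. Let
$Q_k$ be the set of these configurations.

\begin{theorem}\label{thm:quant}
The path of each configuration in $Q_k$ is $k$-scannable. If $n\alpha\in\Z$,
then the converse holds, and for every $k$ there is an $\Sym_n$-equivariant
bijection from $Q_k$ to the set of superstable configurations.
\end{theorem}

\begin{example}
The hypothesis $n\alpha\in\Z$ cannot be dropped. Let $n=5$, $\alpha=5/4$,
$c=1$, and $k=1$, so $u=(1,2,3,4,6)$. The path $00235$ is $1$-scannable, with
$p=5,4,2,0$. But its three poorest vertices can legally borrow, giving the
$1$-stable configuration $33502$. By Theorems~\ref{thm:scan}(b)
and~\ref{thm:quant}, $|Q_1|$ is strictly smaller than the number of
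superstable configurations.
\end{example}

\begin{example}\label{ex:differ}
Let $n=7$, $\alpha=4/7$, $c=1$, and $k=3$, so $u=(1,1,2,2,3,3,4)$. The
configuration $D=0001123$ lies in $\skf_3(u)$, with $\tau_D=1110023$. It does
not lie in $Q_3$, since its six poorest vertices can borrow to give $1112230$.
\end{example}

\subsection{Proof of Theorem~\ref{thm:scan}}

Put $N=u_{n-1}$ and $\omega_s=N-u_{n-1-s}$. For $i,s\geq0$, we claim that
\begin{align}
 \omega_{i+s}\leq u_i+\omega_s&\leq N &&\text{if }i+s\leq n-1,\label{eq:sub}\\
 u_i+\omega_s&\leq u_{i+s+1}+1 &&\text{if }i+s\leq n-2,\label{eq:order}
\end{align}
and that the final $+1$ in~\eqref{eq:order} can be omitted in case~(b).

Since $\phi$ is concave and nonnegative, $\phi(i+l)\leq\phi(i)+\phi(l)$. Hence
$u_{i+l}\leq u_i+u_l$, and $l=n-1-s-i$ gives the first inequality
in~\eqref{eq:sub}. The second says that $u_i\leq u_{n-1-s}$. Concavity also
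gives
\[ \omega_s<\phi(n-1)-\phi(n-1-s)+1\leq\phi(i+s)-\phi(i)+1<u_{i+s}-u_i+2. \]
So $u_i+\omega_s\leq u_{i+s}+1$. This proves~\eqref{eq:order}, and its
stronger form when $u$ is strictly increasing. In the other case of~(b),
$n\alpha\in\Z$ implies
\[ \omega_s=\lceil(s+1)\alpha\rceil-\lceil\alpha\rceil
   \leq\lfloor(s+1)\alpha\rfloor\leq u_{i+s+1}-u_i. \]

Call a weakly increasing integer sequence $\xi=(\xi_0,\ldots,\xi_{j-1})$, with
$0\leq j\leq n$, \emph{good} if $\xi_s\geq\omega_s$ for all $s\leq k$ with
$s<j$. Scan such a sequence as follows, starting at $i=0$. Stop if $i=j$ or if
$(\xi_i-u_i,\ldots,\xi_{j-1}-u_i)$ is good. Otherwise take the least $s$ with
$\xi_{i+s}<u_i+\omega_s$, and move to $i+s+1$. Let $\mathcal K_j$ be the set
of good sequences of length $j$ whose scan reaches $j$.

For $j>0$, the last move of the scan bounds the last entry of such a sequence.
By~\eqref{eq:sub}, all its entries are less than $N$. By~\eqref{eq:order}, if
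$j<n$ then all entries are at most $u_j$, and they are less than $u_j$ in
case~(b). The substitution $\xi_i=N-1-x_{n-1-i}$ identifies $\mathcal K_n$
with the $k$-scannable paths, position $i$ corresponding to $p=n-i$.

Give a sequence the weight $\prod q_r$, with one factor $q_r$ for each run of
length $r$. The $q_r$ are indeterminates in case~(b), and all equal $1$ in
case~(a). Let $K_j$ be the total weight of $\mathcal K_j$, and let $Y_j$ be
that of the $(u_0,\ldots,u_{j-1})$-Dyck paths. Let $G_j(M)$ be the total
weight of the good sequences of length $j$ with entries less than $M$. For
$0\leq j\leq n$ we prove
\begin{align}
 G_j(N)&=K_j+\sum_{i<j}K_i\,G_{j-i}(N-u_i),\label{eq:front}\\
 G_j(N)&=Y_j+\sum_{i<j}Y_i\,G_{j-i}(N-u_i).\label{eq:back}
\end{align}
Induction on $j$ then gives $K_j=Y_j$, and the case $j=n$ is the theorem.

For~\eqref{eq:front}, classify the good sequences by the position $i$ where
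the scan stops. If $i<j$, the first $i$ entries form an element of
$\mathcal K_i$, and the others form a good sequence shifted by $u_i$.
Conversely, concatenate any two such pieces. The result is weakly increasing,
since the entries of the first piece are at most $u_i$. It is good by the
first inequality in~\eqref{eq:sub}. Its scan follows that of the first piece
and stops at $i$. In case~(b) the pieces share no value, so their weights
multiply.

For~\eqref{eq:back} we cut at the other end, as in the standard recursion for
vector parking functions~\cite{KY}. Put $x_l=N-1-\xi_{j-1-l}$. Let $i$ be the
least index with $x_i\geq u_i$, and let $i=j$ if there is none. Then
$(x_0,\ldots,x_{i-1})$ is a $(u_0,\ldots,u_{i-1})$-Dyck path. If $i<j$, then
$(\xi_0,\ldots,\xi_{j-1-i})$ is good with entries less than $N-u_i$.
Conversely, any two such pieces fit together without sharing a value. The
result is good, since each entry $\xi_s$ from the Dyck piece satisfies
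$\xi_s\geq N-u_{j-1-s}\geq\omega_s$. \qed

\subsection{Proof of Theorem~\ref{thm:quant}}

We use the inequalities $f_i+f_l\leq f_{i+l}\leq f_i+f_l+1$. Let $D$ be
nonnegative and $k$-stable, with path $x$. The inequality
in~\eqref{eq:window} now reads $x_{p-s}\geq f_{n-s}-f_{n-p}$.

Suppose the scan is stuck at $p$. Then $p\geq k+2$. Let a set $T$ of $p$
poorest vertices borrow. If $p<n$, the scan arrived from some $p+s$, so
$x_p\geq f_{n-s}-f_{n-p-s}\geq f_p$. Hence the move is legal. Afterwards each
vertex of $T$ has at least $u_{n-p}$ chips, and each other vertex has at most
\[ c-1+f_{n-1}-f_p\leq c+f_{n-1-p}\leq u_{n-p}. \]
So for $s\leq k+1$, the $s$th largest chip count is $x_{p-s}+u_{n-p}$. This is
less than $u_{n-s}$ because the scan is stuck. The new configuration is
$k$-stable, and $D\notin Q_k$.

Conversely, assume $n\alpha\in\Z$, and suppose that a legal borrow move at a
set $T$ of size $p$ gives a $k$-stable configuration. For $v\in T$ and
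$w\notin T$,
\[ D(v)\leq f_{n-1}-f_{n-p}-1\leq f_{p-1}\leq f_p\leq D(w). \]
So the values of $D$ on $T$ are $x_0,\ldots,x_{p-1}$, and $x_p\geq f_p$ if
$p<n$. Stability after the move implies
\begin{equation}\label{eq:stuck}
 x_{p-s}<f_{n-s}-f_{n-p}\qquad\text{for }1\leq s\leq\min(p,k+1).
\end{equation}
Thus the scan is stuck if it visits $p$. It remains to rule out a jump from
$p+d$ to $p-s$, where $d,s\geq1$ and $d+s\leq k+1$.

Suppose such a jump occurs, and put $e=n-p-d$. The shorter jump to $p$ was
rejected, so $f_p\leq x_p<f_{p+e}-f_e$. In terms of fractional parts, this
says $\{p\alpha\}+\{e\alpha\}\geq1$. In particular $\{p\alpha\}>0$. Since
$n\alpha\in\Z$, we obtain
$\{(n-p)\alpha\}=1-\{p\alpha\}\leq\{e\alpha\}$. Therefore
$f_{n-p}-f_e\geq d\alpha$, and so $f_{n-p}-f_e\geq\lceil d\alpha\rceil$. On
the other hand, the jump to $p-s$ was accepted. With~\eqref{eq:stuck} this
gives
\[ f_{n-s-d}-f_e\leq x_{p-s}<f_{n-s}-f_{n-p}. \]
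Hence $f_{n-p}-f_e<f_{n-s}-f_{n-s-d}\leq\lceil d\alpha\rceil$, a
contradiction.

So $Q_k$ consists of all configurations whose path is $k$-scannable. Two
$\Sym_n$-orbits with the same run lengths are isomorphic, and
Theorem~\ref{thm:scan}(b) supplies the equivariant bijection. \qed

\section{$\mcG$-Valued Chip Firing on Arbitrary Graphs}
\label{sec:real}

\subsection{Definitions and Main Result}

Let $\mcG$ be an additive subgroup of $\R$. Choose nonnegative weights
$w(v,v')\in\mcG$ for distinct $v,v'\in V$, and nonnegative sink weights
$c_v\in\mcG$. For $z\in\R^V$ define
\[ (Lz)(v)=c_v\,z(v)+\sum_{v'\neq v}w(v,v')\bigl(z(v)-z(v')\bigr). \]
Assume that each nonempty $T\subseteq V$ contains a vertex $v$ with
$(L\one_T)(v)>0$. The reduced Laplacian of any connected $\mcG$-weighted graph
has this form; we do not need $w$ to be symmetric.

Put $\theta_v(S)=(L\one_S)(v)\geq0$ for $v\in S$. Define ready sets, stable
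configurations, and forbidden sets as before, allowing arbitrary values in
$\mcG$. As in~\cite{BCL}, a configuration $D\in\mcG^V$ is
\emph{$\Delta$-critical} if it is nonnegative and stable, and there is no
nonempty $T$ for which $D+L\one_T$ is also nonnegative and stable.

\begin{theorem}\label{thm:real}
For every complex $\Delta$, each coset of $L\Z^V$ in $\mcG^V$ contains exactly
one $\Delta$-critical configuration. The $\Delta$-critical configurations are
those satisfying \textup{(I0)--(I2)}.
\end{theorem}

This is the extension asked for in~\cite[\S4.4]{BCL}. Matching representatives
of the same coset gives a canonical bijection between the critical
configurations of any two complexes. For complete graphs with uniform weights
$m$ and $c$, and for skeleta of the simplex, the critical configurations are
the $k$-skeletal functions by~\cite[\S4.1]{BCL}. Passing to $\Sym_n$-orbits
recovers the main theorem of that paper for every $\mcG$. When $\mcG=\Z$,
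Theorem~\ref{thm:ineq} identifies the critical configurations with
$\skc_\Delta$.

The proof is a form of the least action principle for sandpiles~\cite{FLP}. It
repeatedly uses the following consequence of the definition of $L$:
\begin{equation}\label{eq:compare}
 \text{if }z\leq z'\text{ and }z(v)=z'(v),\text{ then }(Lz)(v)\geq(Lz')(v).
\end{equation}

\subsection{A Preliminary Lemma}

\begin{lemma}\label{lem:borrow}
Let $D\in\mcG^V$ be stable.
\begin{enumerate}
\item[(a)] If $D(v)<0$, then $\{v\}$ is forbidden for $D$.
\item[(b)] A nonempty set $T$ is forbidden if and only if $D+L\one_T$ is
stable.
\item[(c)] If $D\geq0$ and $T$ is a maximal forbidden set, then
$D+L\one_T\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~(a) is immediate. In~(b), the restriction of $D+L\one_T$ to $T$ is
$D+\theta(T)$, which proves one direction. For the other, suppose $T$ is
forbidden and a face $S$ is ready in $D+L\one_T$. Then $S\not\subseteq T$. On
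$S\setminus T$, \eqref{eq:compare} gives
\[ D-L\one_{S\setminus T}\geq D+L(\one_T-\one_S)\geq0. \]
So the face $S\setminus T$ is ready in $D$, a contradiction.

For~(c), note that $D+L\one_T\geq D\geq0$ on $T$. Suppose this configuration
is negative at some $v\notin T$. It is stable by~(b). Applying (a) and~(b) to
it shows that $D+L\one_{T\cup\{v\}}$ is stable. So $T\cup\{v\}$ is forbidden
for $D$, contrary to maximality.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:real}}

Parts (b) and (c) of Lemma~\ref{lem:borrow} show that a nonnegative stable
configuration is critical exactly when it has no forbidden set. This is the
second assertion.

Next, $Lz\geq0$ implies $z\geq0$. Otherwise let $T$ be the set where $z$
attains its negative minimum. Any $v\in T$ with $(L\one_T)(v)>0$ then has
$(Lz)(v)<0$. It follows that $L$ is invertible and that $L^{-1}$ has
nonnegative entries.

Fix $D_0\in\mcG^V$, write $D_z=D_0+Lz$, and let
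\[ Z=\{z\in\Z^V:D_z\text{ is stable}\}. \]
The set $Z$ is nonempty: if $z$ is obtained by rounding $-tL^{-1}\one_V$ with
$t$ large, then $D_z$ is negative everywhere and hence stable. It is bounded
above, since stability gives $D_z(v)<\theta_v(\{v\})$ and $L^{-1}\geq0$. It is
closed under subtracting $\one_V$, since $L\one_V\geq0$.

We claim that $Z$ is closed under pointwise maximum. Let $z,z'\in Z$ and
$\mu=\max(z,z')$, and suppose a face $S$ is ready in $D_\mu$. After possibly
exchanging $z$ and $z'$, the set $S'=\{v\in S:z(v)=\mu(v)\}$ is nonempty. We
have $z-\one_{S'}\leq\mu-\one_S$, with equality on $S'$.
By~\eqref{eq:compare},
\[ D_z-L\one_{S'}\geq D_\mu-L\one_S\geq0\quad\text{on }S'. \]
So the face $S'$ is ready in $D_z$, a contradiction. The claim follows, and
therefore $Z$ has a greatest element $z^*$.

By Lemma~\ref{lem:borrow}(b), $D_{z^*}$ has no forbidden set. By
Lemma~\ref{lem:borrow}(a) it is nonnegative, so it is critical. Now let
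$z\in Z$ with $z\neq z^*$. Let $M\geq1$ be the largest value of $z^*-z$, and
let $T$ be the set where it is attained. Then
\[ z+\one_T=\max\bigl(z,\;z^*-(M-1)\one_V\bigr)\in Z. \]
So $T$ is forbidden for $D_z$, and $D_z$ is not critical. \qed

\end{document}
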